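\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\Root}{\mathit{root}}

\title{Distributed synthesis and the power of consensus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The control problem for Zielonka automata is decidable on acyclic
  architectures and undecidable in general. We determine which shared
  objects make it decidable on all architectures. If $n$ wait-free
  controllers may use registers and objects from a given set of
  deterministic types, then control is decidable if and only if these
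  types solve consensus among $n$ threads. In particular, with
  compare-and-swap it is decidable in doubly exponential time. We
  prove the same equivalence for the synthesis of asynchronous
  reactive programs from $\omega$-regular specifications, this time
  for arbitrary objects, crash assumptions and failure detectors. The
  proof rests on a family of finite-state safety specifications, each
  of which either can be met with registers alone or cannot be met
  without solving consensus.
\end{abstract}

\section{Introduction}

Distributed synthesis asks for programs that together satisfy a
specification, although none of them sees the whole system. Most
formulations of this problem are undecidable, and much work has gone
into finding one that is decidable and still close to real systems.
Muscholl and Walukiewicz~\cite{MW14} considered the control of
Zielonka automata with causal memory, a model that can describe
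threads communicating through primitives such as compare-and-swap
(CAS). They proved decidability for acyclic architectures and local
$\omega$-regular specifications, and left the general case open.
Gimbert~\cite{Gim22} showed that it is undecidable. So exchanging all
available information at each synchronization is not enough, and one
can ask what else the processes need. We show that they need exactly
the ability to solve consensus.

We let the programs to be synthesized run on a \emph{platform}, which
offers shared objects and says which threads may crash. The programs
use the objects as they like, and the specification does not see how.
In return, a thread that does not crash must reach each of its
decisions. When any number of threads may crash, this is the usual
requirement of wait-freedom. Every platform has read/write registers.

Our first result concerns the control of Zielonka automata by $n$
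wait-free controllers that have causal memory and also share objects
of given deterministic types. We show that this problem is decidable
if and only if the types solve consensus among $n$ threads. Thus
Gimbert's undecidability result survives any amount of additional
communication below level $n$ of Herlihy's hierarchy~\cite{Her91}. At
level $n$ it disappears for all architectures, and the problem can be
solved in doubly exponential time. For comparison, the problem without
shared objects is non-elementary already on trees~\cite{GGMW13}.

Our second result concerns synthesis proper. There is no plant, and
the specification is an $\omega$-regular set of sequences of requests
and answers. Here we allow every platform: objects may be infinite or
nondeterministic, the crash assumption is arbitrary, and there may be
a failure detector. Again the problem is decidable if and only if the
platform solves consensus. Every impossibility result for consensus on
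such a platform therefore becomes an undecidability result for
synthesis.

The positive halves of the two results combine the universality of
consensus~\cite{Her91} with the solution of Church's
problem~\cite{BL69}. The main difficulty is in the negative halves.
Undecidability proofs in this area usually fix what each process knows
and exploit what it does not know. We have no such description, since
the objects are arbitrary and a program may use them for as long as it
wishes. Instead we treat the program as a black box. For a machine $M$
we build a specification that is easy to meet if $M$ runs forever. If
$M$ halts, any program that meets it can be turned into a consensus
protocol.

In the setting of Pnueli and Rosner~\cite{PR90}, synthesis is
decidable only for architectures without information
forks~\cite{FS05}, and its asynchronous variant is undecidable as soon
as two processes are to be synthesized~\cite{SF06}. With causal
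memory, decidability is known for series-parallel
alphabets~\cite{GLZ04}, connectedly communicating plants~\cite{MTY05},
trees~\cite{GGMW13,MW14}, decomposable games~\cite{Gim17}, tree-like
architectures~\cite{LMP26}, and plants with one controllable
process~\cite{FG17,BFH19}. The game that we use for control is in the
spirit of the last of these results. Letting controllers add
communication was proposed in~\cite{GPQ12}. Gastin and
Sznajder~\cite{GS13} obtain decidability for specifications of
external behavior when processes exchange signals and do not crash.

The closest earlier work is that of Bollig, Bouyer-Decitre, F\"ugger,
Ghosh, Nowak and Sznajder~\cite{BBF26}, which extends~\cite{BBB20}.
They consider two processes that communicate in synchronous rounds
under an $\omega$-regular message adversary, and show that synthesis
is decidable exactly when consensus is repeatedly solvable in bounded
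time. The link between decidability and consensus appears there, as
does the idea of storing a counter along a path of indistinguishable
executions. In their model the possible views are fixed in advance,
and there is one output per round. We deal with any number of threads,
which may drift arbitrarily far apart, and with arbitrary means of
communication. Decidability has also been studied for one-shot tasks,
where the border is different. Solvability is undecidable for three
wait-free processes with registers~\cite{GK99,HR97}, but it is
decidable when at most one process may crash~\cite{BMZ90}, although
consensus is then impossible.

\emph{Overview.} Section~\ref{sec:defs} defines platforms and the two
problems. Section~\ref{sec:main} states the results. We prove
decidability in Sections~\ref{sec:seq} and~\ref{sec:dec},
undecidability of control in Section~\ref{sec:control}, and
undecidability of synthesis in Sections~\ref{sec:spec}
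and~\ref{sec:extract}.

\section{Control and synthesis with shared objects}\label{sec:defs}

We fix $n\ge 2$ and call $1,\dots,n$ \emph{threads}.

An \emph{object type} has a set of states and a set of operations. For
every state, thread and operation it gives a nonempty set of outcomes,
where an outcome is a response together with a new state. Nothing is
assumed to be finite or computable. A \emph{register} holds an element
of a countable set, and every thread can read and write it. A
\emph{CAS variable} can be read, and has operations
$\mathsf{CAS}(a,b)$ that replace its content by $b$ if it is $a$, and
report whether they did so.

We describe failures as in~\cite{CT96}. A \emph{scenario} says, for
each thread and each time in $\mathbb N$, either that the thread has
crashed, or which value it obtains from an oracle if it moves at that
time. A crashed thread stays crashed. A thread that never crashes is
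\emph{live}.

\begin{definition}[Platform]
  A \emph{platform} is a set of object types that contains the
  register type, together with a set of scenarios, at least one of
  which has no crash. It is \emph{classical} if every operation has a
  unique outcome, independent of the thread that applies it, and the
  scenarios are all the crash patterns, with a constant oracle.
\end{definition}

A \emph{program} with countable sets $X$ of requests and $Y$ of
answers consists of countably many objects of the platform, with
chosen initial states, and of a deterministic, possibly infinite,
state machine for each thread. An \emph{execution} in a given scenario
is a sequence of moves of four kinds.
\begin{itemize}
\item A \emph{request} $i?x$ opens a \emph{call} of thread $i$. It is
  possible if $i$ has no open call.
\item A \emph{delivery} passes the request of the open call to the
  machine of $i$. It happens at most once per call.
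\item In a \emph{step}, thread $i$ consults the oracle, applies one
  operation to one object, and changes its state. It may also declare
  an answer to the delivered request \emph{ready}. Steps carry
  strictly increasing times. Crashed threads make no steps, and live
  threads make infinitely many.
\item An \emph{answer} $i!y$ closes the call. It is possible once $y$
  is ready.
\end{itemize}
Requests, deliveries and answers are up to the environment, which may
postpone them, even forever. Of these moves a machine notices only the
deliveries. The \emph{history} of an execution is its subsequence of
requests and answers.

We require all programs to be \emph{responsive}: in every execution,
each request delivered to a live thread gets a ready answer. On a
classical platform this is wait-freedom. A program is
\emph{finite-state} if it uses finitely many objects, and only
finitely many states of its machines and objects are reachable.

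\begin{definition}[Consensus]
  A \emph{consensus protocol} is a program without requests in which
  every thread starts with an input bit, and such that in every
  execution: every live thread decides a bit (\emph{termination}); all
  decisions are equal (\emph{agreement}); and every decision is the
  input of a thread that has already made a step (\emph{validity}). A
  platform \emph{solves consensus} if it has a consensus protocol.
\end{definition}

We turn to control. A \emph{Zielonka automaton}~\cite{Zie87} has a
finite set of processes, each with finitely many local states and an
initial one, and a finite set of actions. An action $a$ has a nonempty
set $\dom(a)$ of processes and a partial transition function on their
states. A \emph{run} is a finite or infinite sequence of actions that
can be executed from the initial state. It is \emph{maximal} if no
action is enabled in the final states of the processes that move only
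finitely often.

The occurrences of actions in a run are its \emph{events}. We identify
an event by its action and the number of earlier occurrences of that
action. The \emph{causal order} is generated by putting $e$ below $e'$
when $e$ occurs earlier and the two share a process. Runs with the
same events and the same causal order are \emph{equivalent}. A run $w$
is a \emph{causal prefix} of $u$ if its events form a downward closed
set of events of $u$, with the same order. The \emph{view} of a
process after a finite run is the downward closure of its events, with
their order.

A \emph{plant} is a Zielonka automaton in which $n$ of the processes
are identified with the threads. Some states of the threads are
\emph{choice states}. For a finite set $Y$, each thread $i$ has local
actions $(i,y)$, $y\in Y$, called \emph{choices}. They are enabled
exactly in its choice states, and no other action of $i$ is enabled
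there. All other actions are \emph{uncontrollable}. As in~\cite{MW14},
every process has a set of terminal states and an $\omega$-regular set
of infinite sequences of its transitions, here given by a
deterministic parity automaton. A run is \emph{correct} if its
projection on each process either is finite and ends in a terminal
state, or belongs to that set. Equivalent runs are both correct or
both incorrect, and likewise for maximality.

\begin{definition}[Control problem]
  A \emph{controller} for a plant $\Aa$ is a program whose requests
  are views and whose answers are in $Y$. It \emph{allows} a maximal
  run if one can insert before each choice $(i,y)$, and after the
  preceding action of $i$, a request $i?v$ with $v$ the current view
  of $i$, so that these requests and the choices, read as answers
  $i!y$, form a history of the controller. The controller is
  \emph{correct} if all maximal runs that it allows are correct. The
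  \emph{control problem} of a platform is to decide whether a given
  plant has a correct controller on this platform.
\end{definition}

A controller that makes no use of its objects is an ordinary strategy
with causal memory. The plants of~\cite{MW14} are brought into our
form by letting a process choose, after each of its actions, the set
of controllable actions that it permits next. Note that the
architecture of the plant and its number of processes are not
restricted.

\begin{definition}[Synthesis problem]
  A \emph{specification} is a set $K$ of histories over finite sets
  $X$ and $Y$ that is $\omega$-regular once finite histories are
  padded with a dummy letter. A program is \emph{correct} for $K$ if
  all its histories are in $K$. The \emph{synthesis problem} of a
  platform is to decide whether a given specification has a correct
  program on this platform.
\end{definition}

\begin{example}
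  Consider a multi-threaded Boolean program with shared variables, in
  which some decisions are left open. A thread sends the result of its
  last instruction as a request, and the answer selects its next
  instruction. The specification says that every run of the Boolean
  program that is consistent with the history has some given
  $\omega$-regular property. The variables of the Boolean program are
  then part of the specification and carry no extra information. The
  objects of the platform are what the synthesized code may use in
  addition.
\end{example}

\section{Decidability and consensus}\label{sec:main}

We can now state the two results of the paper.

\begin{theorem}\label{thm:control}
  The control problem of a classical platform is decidable if and only
  if the platform solves consensus. If it does, the problem can be
  solved in doubly exponential time. If it does not, the problem is
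  undecidable already for plants with $n+8$ processes, at most binary
  actions, and safety conditions.
\end{theorem}

\begin{theorem}\label{thm:synthesis}
  The synthesis problem of an arbitrary platform is decidable if and
  only if the platform solves consensus. If it does, the answer does
  not depend on the platform, and for LTL specifications it can be
  computed in doubly exponential time. If it does not, the problem is
  undecidable already for safety specifications, and it remains so if
  only finite-state programs are admitted.
\end{theorem}

\begin{example}
  On classical platforms, the consensus numbers computed
  in~\cite{Her91} give the following. With CAS, both problems are
  decidable for every $n$. With test-and-set, fetch-and-add or queues,
  they are decidable for $n=2$ and undecidable for $n\ge3$. With
  registers alone they are undecidable for every $n\ge 2$.

  Now take registers alone and vary the scenarios. Synthesis is
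  decidable if no thread can crash, since all threads can wait for the
  input of thread~$1$. It is undecidable if any one thread may
  crash~\cite{FLP85,LA87}. It is decidable again, for any number of
  crashes, with an eventual leader oracle~\cite{LH94}. Registers and
  reliable asynchronous channels simulate each other when a majority
  of threads is live~\cite{ABD95}. So for $n\ge3$, tolerating one
  crash also makes synthesis undecidable for message passing.
\end{example}

The rest of this section proves the two theorems. We first show that
no program can do better than a sequential machine, and that with
consensus every sequential machine can be implemented. This reduces
both problems to two-player games. For the converse directions we
extract consensus protocols from correct controllers and programs.

\subsection{Sequential machines}\label{sec:seq}

A \emph{sequential machine} is a function
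$\sigma:(\{1,\dots,n\}\times X)^+\to Y$. Its \emph{logs} are the
finite or infinite words $(i_1,x_1,y_1)(i_2,x_2,y_2)\cdots$ with
$y_k=\sigma((i_1,x_1)\cdots(i_k,x_k))$ for all $k$.
Following~\cite{HW90}, a word of such triples \emph{linearizes} a
history if the two can be shuffled so that, for each thread $i$, the
letters of $i$ form consecutive blocks
\[
  i?x\quad (i,x,y)\quad i!y ,
\]
where the last block may be cut short.

\begin{lemma}\label{lem:tomachine}
  For every program $\Pi$, on any platform, there is a sequential
  machine $\sigma$ such that every history linearized by a log of
  $\sigma$ is a history of $\Pi$.
\end{lemma}

\begin{proof}
  Fix a scenario without crashes, and fix one outcome for every state,
  thread and operation of each type. Let the threads make steps in
  cyclic order at times $0,1,2,\dots$ Given
  $(i_1,x_1)\cdots(i_k,x_k)$, issue and deliver the request $x_1$ to
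  $i_1$, run until its answer is ready, and close the call. Then do
  the same for $(i_2,x_2)$, and so on. By responsiveness each of these
  blocks of steps is finite. Let $\sigma$ return the last answer.

  Suppose that a log of $\sigma$ is shuffled with a history $h$ as
  above. Replace the $k$-th triple by the $k$-th delivery followed by
  the $k$-th block of steps. If the log is finite, let the threads go
  on making steps at the end. The machines do not notice requests and
  answers, so this is an execution of $\Pi$. Its history is $h$.
\end{proof}

The next lemma is Herlihy's universality theorem~\cite{Her91}, with a
proof in the style of~\cite{CT96} that works for all scenarios.

\begin{lemma}\label{lem:universal}
  If a platform solves consensus, then for every sequential machine
  $\sigma$ there is a program on this platform each of whose histories
  is linearized by a log of $\sigma$.
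\end{lemma}

\begin{proof}
  Thread $i$ appends every request delivered to it to a list held in a
  register $R_i$. In parallel it builds a log of $\sigma$ in rounds
  $k=0,1,\dots$, using a separate copy of the consensus protocol in
  each round. Round $k$ is devoted to thread $j=1+(k\bmod n)$. Thread
  $i$ reads $R_j$. It proposes $1$ if $R_j$ contains more requests
  than its log has triples of $j$, and $0$ otherwise. If the decision
  is $1$, it reads from $R_j$ the first request that is not in the
  log, which exists by validity. It extends the log by this request
  and the answer of $\sigma$. If $j=i$, it declares that answer ready.
  A thread keeps making steps, in turn, in all the copies that it has
  joined.

  By induction on $k$, all live threads join copy $k$, the steps made
  in this copy form an execution of the protocol, and all threads that
  finish round $k$ have the same log. Place each triple at the first
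  moment when some thread adds it to its log. This is after the
  request and before the answer, so the limit of the logs linearizes
  the history.

  When a request is written to $R_j$, only finitely many reads have
  taken place. If it never entered the log, then in some later round
  devoted to $j$ all proposals would be $1$, and so would be the
  decision. Hence the program is responsive.
\end{proof}

\subsection{From consensus to decidability}\label{sec:dec}

We use the theorem of B\"uchi and Landweber~\cite{BL69}: in a
two-player game with an $\omega$-regular winning condition, one can
decide who wins and compute a finite-state winning strategy. If the
plays lost by one player are given by a nondeterministic B\"uchi
automaton, the usual algorithm, by determinization, takes time
exponential in the size of this automaton.

For a plant $\Aa$, the game $\Gg(\Aa)$ builds a run letter by letter.
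At each turn the environment stops, or appends an enabled
uncontrollable action, or selects a thread that is in a choice state.
In the last case the system appends a choice of this thread. A
\emph{completion} of the resulting play $w$ is a maximal run that has
$w$ as a causal prefix and contains no other choices. The system wins
if all completions of $w$ are correct. Completions account for the
uncontrollable actions that no thread ever reports.

\begin{lemma}\label{lem:regulargame}
  The plays lost by the system are recognized by a nondeterministic
  B\"uchi automaton of size exponential in the size of $\Aa$.
\end{lemma}

\begin{proof}
  Every completion $u$ of $w$ is equivalent to a word obtained from
  $w$ by inserting uncontrollable actions, in such a way that no
  process of an inserted action takes part in a later letter of $w$.
  Indeed, let $e$ be an event of $u$ outside $w$. The events of $w$
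  that share a process with $e$ are all below $e$, so there are
  finitely many. Insert the events outside $w$ in the order of $u$,
  each one after these events of $w$. If $w$ is infinite, also put the
  $k$-th inserted event after the $k$-th letter of $w$. Conversely,
  every maximal run obtained by such insertions is a completion.

  The automaton guesses the inserted actions. It keeps the global
  state and the set of processes that have taken part in an inserted
  action. To check maximality it guesses which processes stop, and a
  moment by which they have stopped. It verifies that no action is
  enabled in their states and that all other processes move infinitely
  often. Finally it guesses a process whose condition fails, and
  verifies this.
\end{proof}

\begin{proposition}\label{prop:controlgame}
  If $\Aa$ has a correct controller on some platform, then the system
  wins $\Gg(\Aa)$. If the system wins $\Gg(\Aa)$, then $\Aa$ has a
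  correct controller on every platform that solves consensus.
\end{proposition}

\begin{proof}
  Let $\Pi$ be a correct controller, and let $\sigma$ be given by
  Lemma~\ref{lem:tomachine}. Whenever the environment selects a
  thread, the system passes this thread and its view to $\sigma$ and
  plays the answer. Let $u$ be a completion of a resulting play $w$,
  written with insertions as in the previous proof. Its choices occur
  in the same order as in $w$, and with the same views. Put each
  request immediately before its choice. The history so obtained is
  linearized by a log of $\sigma$, so $\Pi$ allows $u$. Hence $u$ is
  correct.

  Conversely, fix a winning strategy. We define a machine $\sigma$
  that keeps a finite play $w$, initially empty. On a request $v$ of
  thread $i$ it appends to $w$ the events of $v$ that are not yet in
  $w$, in an order compatible with $v$. Then it selects $i$, and it
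  appends and returns the choice made by the strategy. If this is not
  a legal continuation of the game, it answers arbitrarily. Implement
  $\sigma$ by Lemma~\ref{lem:universal}.

  Let $u$ be a maximal run allowed by this controller, and take a log
  that linearizes the corresponding history. Its triples correspond to
  the choices of $u$. We claim that after each triple, $w$ is a causal
  prefix of $u$ whose choices are those of the triples so far.
  Consider the triple of a choice $e$ of thread $i$. Its request $v$
  consists of the events strictly below $e$. The choices in $v$ were
  answered before this request was issued, so their triples came
  earlier and they are in $w$. Thus the appended events are
  uncontrollable. The union of $w$ and $v$ is a causal prefix of $u$
  that contains exactly those events of $i$ that precede $e$. So $i$
  is in a choice state and the continuation is legal. The answer is
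  the choice made at $e$, which proves the claim.

  The limit of the words $w$ is a play consistent with the strategy,
  and $u$ is one of its completions. Hence $u$ is correct.
\end{proof}

Lemma~\ref{lem:regulargame} and Proposition~\ref{prop:controlgame}
give the positive half of Theorem~\ref{thm:control}. They do not need
the platform to be classical.

For a specification $K$, let $K^\circ$ be the set of words of triples
that linearize only histories from $K$. By Lemmas~\ref{lem:tomachine}
and~\ref{lem:universal}, on a platform that solves consensus $K$ has a
correct program if and only if some sequential machine has all its
logs in $K^\circ$. This is a game in which the environment plays a
pair $(i,x)$ or stops, and the system replies with $y$. The complement
of $K^\circ$ is recognized by an automaton that guesses the shuffle.
It keeps a state of a B\"uchi automaton for the complement of $K$, and
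for each thread the position in its current block. For an LTL
specification this automaton has exponential size. This gives the
positive half of Theorem~\ref{thm:synthesis}.

The program of Lemma~\ref{lem:universal} uses infinitely many objects.
With CAS this can be avoided. The construction below combines the
pending requests as in~\cite{Her93}, and detects interference with one
bit per thread as in~\cite{AW15}.

\begin{proposition}\label{prop:cas}
  On a platform with CAS variables, every specification that has a
  correct program has a finite-state one, which uses $n$ registers and
  one CAS variable.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:tomachine} and~\cite{BL69} there is a finite-state
  machine $\sigma$ with all logs in $K^\circ$. The CAS variable $V$
  holds a state of $\sigma$, a bit $b_j$ and an answer $y_j$ for each
  thread $j$, and a set $S$ of threads. Register $R_j$ holds a bit
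  $c_j$ and a request. Initially $b_j=c_j$ and $S=\emptyset$. Thread
  $i$ announces a delivered request by writing it to $R_i$ with $c_i$
  flipped. When it later reads $b_i=c_i$ in $V$, it declares $y_i$
  ready.

  In addition thread $i$ repeats the following forever. It reads $V$.
  If $i\notin S$, it tries to add $i$ to $S$ with one CAS. Otherwise
  it reads all registers, feeds to $\sigma$ the requests with
  $c_j\ne b_j$, records their answers, sets $b_j:=c_j$ and
  $S:=\emptyset$, and tries to install the result with one CAS. We
  call a successful CAS of the second kind an \emph{update}.

  Only $i$ adds $i$ to $S$, and every update empties $S$. So no update
  occurs between the read of $V$ and the CAS of another update. Hence
  an update serves only requests that are announced and not yet
  served, and the sequence of updates gives a log that linearizes the
  history. If some thread is live there are infinitely many updates:
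  otherwise $V$ would eventually be constant, and the next attempt of
  this thread would change it. The second update after an announcement
  reads the registers after the first one, so by then the request is
  served.
\end{proof}

\subsection{From a controller to consensus}\label{sec:control}

In this subsection the platform is classical. We use a known way of
strengthening agreement (see~\cite{Rup00}), and include its proof.

\begin{lemma}\label{lem:weak}
  Suppose that there is a wait-free protocol without inputs in which
  all threads output the same value, and that this value is not the
  same in all executions. Then the platform solves consensus.
\end{lemma}

\begin{proof}
  By merging values we may assume that they are $0$ and $1$. Let a
  thread stop when it outputs. By K\"onig's lemma the tree of
  executions is finite. Take a deepest configuration $C$ from which
  both values are possible. No thread has output in $C$, and the next
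  step of any thread fixes the value. Let $P_b$ be the set of threads
  whose step fixes $b$. Both $P_0$ and $P_1$ are nonempty. If the
  protocol is started in $C$, every thread outputs the $b$ such that
  the first thread to move is in $P_b$.

  We solve consensus among any $m\le n$ threads by induction on $m$.
  For $m\ge2$, split them into nonempty groups $0$ and $1$ of sizes at
  most $|P_0|$ and $|P_1|$. Each group first solves consensus among
  its members. A member of group $b$ writes the result to a register
  $R_b$, and then runs the protocol from $C$ in the role of a distinct
  member of $P_b$. If the output is $b'$, it decides the content of
  $R_{b'}$, which the first thread to move has already written.
\end{proof}

An instance of the \emph{tiling problem} is a finite set $Y$ of square
tiles with colored edges, and a tile $y_0\in Y$. It is undecidable
whether $\mathbb N^2$ can be tiled with $y_0$ at the origin and with
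equal colors on common edges~\cite{BGG97}. We build a plant from such
an instance. Its two pools, which generate a grid of views, follow
Gimbert~\cite{Gim22}. What matters for us is that every test made by
the plant is an equality.

A \emph{pool} has a left and a right \emph{buffer}, and a left and a
right \emph{port}. A \emph{tick} synchronizes the two buffers when
both are empty, and fills them. A \emph{transfer} synchronizes a full
buffer with the port on its side, and empties the buffer. A port
remembers the number of its transfers modulo $3$, and whether it is
zero. A port can be \emph{read} once, and takes part in no action
afterwards. The numbers of transfers on the two sides never differ by
more than one, and any two such numbers are possible.

The plant has two pools and the $n$ threads. Thread $1$ reads the left
port of the first pool and then that of the second. Its \emph{cell} is
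the pair of their numbers of transfers. Thread $2$ does the same with
the right ports, and passes what it has read along the threads
$2,3,\dots,n$, which thus have a common cell. After this, each thread
enters a choice state and chooses a tile. If thread $1$ is at the
origin and does not choose $y_0$, it moves to a state \emph{bad}.
Otherwise it can synchronize once more, with any thread $j\ge2$ that
has chosen. The counts modulo $3$ determine the relative position of
their cells. Thread $1$ moves to \emph{bad} if the cells are equal and
the tiles differ, or if the cells have a common edge and the tiles
give it different colors. There is no transition from \emph{bad}, and
a run is correct if it does not reach this state.

The causal past of the $k$-th transfer on one side consists of $k$
ticks, $k$ transfers on this side and $k-1$ on the other, in a fixed
causal order. So the view of a thread in its choice state and its cell
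determine each other.

\begin{lemma}\label{lem:tiling}
  If there is a tiling, the plant has a correct controller that makes
  no use of objects. If there is none and the plant has a correct
  controller, then the platform solves consensus.
\end{lemma}

\begin{proof}
  Given a tiling, each thread chooses the tile at its cell.

  Suppose that there is no tiling, and let $\Pi$ be a correct
  controller. For cells $c,c'$ that are equal or have a common edge,
  let $\Pi(c,c')$ be the following wait-free protocol. Thread $1$ runs
  $\Pi$ with its view at $c$ as the only request. The other threads do
  the same with their views at $c'$. Each thread stops when its answer
  is ready.

  Every finite execution of $\Pi(c,c')$ can be extended until all
  threads have answers. These answers are the choices in a maximal run
  allowed by $\Pi$, and we can pick this run so that thread $1$ is
  tested against any given $j\ge2$. So if $c=c'$, all threads choose
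  the same tile. If $c\neq c'$, all chosen tiles give the same color
  to the common edge.

  Let $\theta_i(c)$ be the tile chosen by thread $i$ when it runs
  alone with its view at $c$. We have $\theta_1(0,0)=y_0$. Since
  $\theta_1$ is not a tiling, there are cells $c,c'$ with a common
  edge to which $\theta_1(c)$ and $\theta_1(c')$ give different
  colors. If $\theta_1(c')\ne\theta_2(c')$, run $\Pi(c',c')$ and
  output the tile. Otherwise run $\Pi(c,c')$ and output the color of
  the common edge. In both cases all threads agree, while threads $1$
  and $2$ output different values when they run alone.
  Lemma~\ref{lem:weak} applies.
\end{proof}

On a classical platform that does not solve consensus, the plant thus
has a correct controller exactly when there is a tiling. This
completes the proof of Theorem~\ref{thm:control}.

\subsection{The specification $K_M$}\label{sec:spec}

The argument above is of no use for Theorem~\ref{thm:synthesis}. There
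is no plant to hand out unbounded views, and Lemma~\ref{lem:weak}
relies on determinism. We need a specification that yields validity
directly.

The idea is to ask the program to store numbers, to scale them, and to
report their residues modulo $6$. A finite automaton cannot check
these reports. It can check that the number $0$ is reported correctly,
and that two numbers at distance at most one are reported
consistently. So the program can lie, but only if all threads lie
together.

We use Minsky's machines with one register~\cite{Min67}. Such a
machine $M$ has finitely many control states, among them an initial
state $q_0$ and a final state $q_f\ne q_0$. The register holds a
positive integer $N$, initially $1$. A transition $e$ has a guard and
a ratio $\rho_e$, and it replaces $N$ by $\rho_eN$. For every state
other than $q_f$ there is a $k\in\{2,3\}$ such that the state has
\begin{itemize}
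\item either one outgoing transition, with ratio $k$ and guard
  ``true'';
\item or two, one with guard ``$k$ divides $N$'' and ratio $1/k$, and
  one with the opposite guard and ratio $1$.
\end{itemize}
Guards depend only on $N$ modulo $6$, and both $6\rho_e$ and
$6/\rho_e$ are integers. These machines simulate Turing machines. In
particular, no algorithm separates the machines that halt from those
that run forever with a bounded register. To see this, simulate a
Turing machine, halt if it outputs $0$, and alternately double and
halve $N$ forever if it outputs $1$.

For a transition $e$, a \emph{digit} $d\in\{0,\dots,5\}$ and an
integer $G$, put
\[
  f_{e,d}(G)=\lfloor \rho_e\,(G+d/6)\rfloor .
\]
A \emph{record word} is a sequence $(d_1,e_1,z_1)\cdots(d_r,e_r,z_r)$
of digits, transitions and residues $z_\ell\in\{0,\dots,5\}$. We set
$z_0=0$. Its \emph{values} are $G_0=0$ and
$G_\ell=f_{e_\ell,d_\ell}(G_{\ell-1})$. Given a second record word of
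the same length, written with primes, define the \emph{gaps} by
$\delta_0=0$ and
\[
  \delta_\ell=f_{e_\ell,d'_\ell}(z_{\ell-1}+\delta_{\ell-1})
             -f_{e_\ell,d_\ell}(z_{\ell-1}).
\]
The two words are in \emph{conflict} if $|\delta_\ell|\le1$ for all
$\ell<r$, and $e'_r\ne e_r$ or
$z'_r\not\equiv z_r+\delta_r\pmod 6$. A finite automaton that reads
both words synchronously can recognize conflicts.

\begin{lemma}\label{lem:gap}
  If $e_\ell=e'_\ell$ for all $\ell\le m$, and
  $z_\ell\equiv G_\ell\pmod 6$ for all $\ell<m$, then
  $\delta_\ell=G'_\ell-G_\ell$ for all $\ell\le m$.
\end{lemma}

\begin{proof}
  We have $f_{e,d}(G+6)=f_{e,d}(G)+6\rho_e$. So in the definition of
  $\delta_\ell$ we can replace $z_{\ell-1}$ by $G_{\ell-1}$. The claim
  follows by induction.
\end{proof}

A finite automaton can compare two record words only if they are
produced at about the same pace. But threads cannot wait for each
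other, so a slow thread must be able to take over the number computed
by a fast one. The following definitions provide for this.

A \emph{slot} is a pair $(i,m)$ of a thread and a number
$m\in\{0,1,2\}$. A request is a triple $(d,m,s)$, where $d$ is a
digit, $m\in\{0,1,2\}$, and $s$ is a slot or the symbol $\Root$. A
call of thread $i$ with this request has \emph{target} $(i,m)$ and
\emph{source} $s$. An answer is a pair $(e,z)$ of a transition and a
residue.

Let $\alpha$ and $\beta$ be closed calls in a history. We say that
$\alpha$ is a \emph{parent} of $\beta$ if:
\begin{itemize}
\item the source of $\beta$ is the target of $\alpha$;
\item $\alpha$ is answered before $\beta$ is requested; and
\item no call with this target is requested between the answers of
  $\alpha$ and $\beta$.
\end{itemize}
A \emph{chain} is a sequence of closed calls in which the first has
source $\Root$ and each call is a parent of the next. The digits and
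answers of its calls form a record word. Two chains of the same length
are \emph{aligned} if in every prefix of the history their numbers of
closed calls differ by at most $2$.

\begin{definition}[Specification $K_M$]
  A history is in $K_M$ if it satisfies the following conditions.
  \begin{enumerate}
  \item[(K1)] The record words of two aligned chains are never in
    conflict.
  \item[(K2)] In a chain whose digits are all $0$, all residues are
    $0$.
  \item[(K3)] In a chain whose digits are all $5$, the transitions
    form a path that starts in $q_0$ and avoids $q_f$, and the guard
    of each $e_\ell$ holds for $z_{\ell-1}+1$.
  \end{enumerate}
\end{definition}

\begin{lemma}\label{lem:Kregular}
  One can compute from $M$ a finite automaton such that a history is
  outside $K_M$ if and only if it has a prefix accepted by this
  automaton.
\end{lemma}

\begin{proof}
  A violation consists of one or two chains, and is determined by the
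  history up to their last answer. The automaton guesses the calls of
  these chains. To check that they form chains, it remembers for each
  one the target of its last closed call, and its open call if there
  is one. For (K1) it also stores the at most two letters by which one
  chain is ahead of the other, and rejects if more are needed. It runs
  the automaton for conflicts on the two record words. Conditions (K2)
  and (K3) are regular properties of one record word.
\end{proof}

\begin{lemma}\label{lem:nonhalting}
  If $M$ does not halt, then on every platform $K_M$ has a correct
  program that uses only registers. If moreover the register of $M$
  stays bounded, this program is finite-state.
\end{lemma}

\begin{proof}
  There is one register per slot. It holds a triple $(q,N,G)$,
  initially $(q_0,1,0)$. To serve a request $(d,m,s)$, thread $i$
  reads a triple $(q,N,G)$ from $s$, or takes $(q_0,1,0)$ if
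  $s=\Root$. Let $e$ be the transition of $M$ from $(q,N)$, let $q'$
  be the state that it enters, and let $G'=f_{e,d}(G)$. The thread
  writes $(q',\rho_eN,G')$ to the slot $(i,m)$, and answers
  $(e,G'\bmod 6)$.

  The pair $(q,N)$ is always a configuration on the run of $M$, so $e$
  exists. We have
  \begin{equation}\label{eq:ends}
    f_{e,0}(0)=0,\qquad
    f_{e,5}(N-1)=\lfloor\rho_eN-\rho_e/6\rfloor=\rho_eN-1 .
  \end{equation}
  Since $f_{e,d}(G)$ is monotone in $d$ and in $G$, every stored
  triple satisfies $0\le G<N$. This gives the last sentence of the
  lemma.

  If $\alpha$ is a parent of $\beta$, then $\beta$ reads the triple
  written by $\alpha$. Indeed, any other call with the same target
  belongs to the thread of $\alpha$, and it is closed before $\alpha$
  or requested after the answer of $\beta$. So the transitions of a
  chain follow the run of $M$, and its residues are its values modulo
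  $6$. Now (K1) follows from Lemma~\ref{lem:gap}. Conditions (K2) and
  (K3) follow from~\eqref{eq:ends}, since the value is always $0$ in
  the first case and always $N-1$ in the second.
\end{proof}

\subsection{From a program to consensus}\label{sec:extract}

It remains to prove the other side of the alternative.

\begin{proposition}\label{prop:halting}
  If $M$ halts and $K_M$ has a correct program on some platform, then
  this platform solves consensus.
\end{proposition}

Let $\Pi$ be such a program. Let $e_1,\dots,e_t$ be the transitions of
the run of $M$, and let $N_0=1,N_1,\dots,N_t$ be the contents of its
register. Choose $L=2^c+1\ge 6\max_r N_r$. For an \emph{index}
$j\in\{0,\dots,L-1\}$ put
\[
  G_r(j)=\lfloor N_r\,j/L\rfloor,\qquad
  d_r(j)=\lfloor 6N_{r-1}\,j/L\rfloor-6G_{r-1}(j).
\]
Let $W_j$ be the record word with letters
$(d_r(j),e_r,G_r(j)\bmod 6)$, for $r=1,\dots,t$.

\begin{lemma}\label{lem:words}
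  The values of $W_j$ are the numbers $G_r(j)$. If $|j-j'|\le1$, then
  $|G_r(j)-G_r(j')|\le1$ for all $r$. In $W_0$ all digits and values
  are $0$. In $W_{L-1}$ all digits are $5$ and the values are $N_r-1$.
\end{lemma}

\begin{proof}
  We have $G_0(j)=0$. With $x=N_{r-1}j/L$,
  \[
    f_{e_r,d_r(j)}(G_{r-1}(j))
    =\Big\lfloor \frac{\lfloor 6x\rfloor}{6/\rho_{e_r}}\Big\rfloor
    =\lfloor\rho_{e_r}x\rfloor=G_r(j),
  \]
  because $6/\rho_{e_r}$ is a positive integer. The other claims
  follow from $0<N_r/L\le1/6$.
\end{proof}

We now describe the consensus protocol. Each thread alternates between
steps of $\Pi$ and steps of the two phases below, in which it plays
the environment of $\Pi$. It goes on making steps of $\Pi$ after it
has decided. The moves concerning $\Pi$ then form an execution of
$\Pi$ in the same scenario. So the calls of live threads are answered,
and the history is in $K_M$.

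The first phase is the usual approximate agreement. A thread with
input $b$ starts with the number $b\cdot2^c$ and performs $c$ rounds.
In each round it writes its number to a register of its own for this
round, and then reads the registers of all threads for this round. If
it sees two different numbers it takes their midpoint, and otherwise
it keeps its number. Of two threads with different numbers, the one
that writes later sees both. So after round $s$ the numbers lie on two
consecutive multiples of $2^{c-s}$. At the end thread $i$ has an index
$j_i$, and any two of these indices differ by at most one. As long as
all threads that have moved have the same input $b$, every index
obtained is $b(L-1)$.

In the second phase the threads feed the digits of these words to
$\Pi$, and slow threads jump to the position of the fastest one. Each
thread has a register, its \emph{board}, to which it only appends. A
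\emph{notice} on a board describes a closed call. It gives a
\emph{level} in $\{1,\dots,t\}$, an index, the target of the call, and
possibly a \emph{verdict} in $\{0,1\}$. Thread $i$ repeats the
following.
\begin{enumerate}
\item Read all boards. If some notice has a verdict, decide it and
  leave the loop. Otherwise take a notice of the highest level seen.
  Let $r-1$ be its level, $j$ its index and $s$ its target. If there
  is no notice, let $r=1$, $j=j_i$ and $s=\Root$.
\item Make a call with the request $(d_r(j),\,r\bmod 3,\,s)$, and wait
  for its answer $(e,z)$. This call has level $r$ and index $j$.
\item If $e\ne e_r$, the verdict is $0$. Otherwise, if
  $z\not\equiv G_r(j)\pmod 6$, the verdict is $1$. Otherwise, if
  $r=t$, the verdict is $0$. In the remaining case there is no
  verdict.
\item Read all boards again. If no notice of level above $r$ is seen,
  post a notice for this call.
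\end{enumerate}
Notices of level $t$ have verdicts, so $r\le t$ in every call. After a
call of level $r$, the thread has posted or seen a notice of level at
least $r$. So the levels of its calls strictly increase, and every
live thread decides.

We say that a call is \emph{posted} if a notice is posted for it. The
test in item~4 gives the following property.
\begin{quote}
  \textbf{Property (*)} A posted call of level $r$ is answered before
  any notice of level $r+1$ is posted, and hence before any call of
  level $r+2$ or more is requested.
\end{quote}
For the second part, note that a notice or a call of level $\ell>1$
always comes after a notice of level $\ell-1$.

\begin{lemma}\label{lem:chains}
  A posted call of level $r$ and index $j$ ends a chain of posted
  calls of levels $1,\dots,r$. The record word of this chain is a
  prefix of $W_j$, except possibly for its last answer. Any two such
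  chains of the same length are aligned.
\end{lemma}

\begin{proof}
  The case $r=1$ is clear. Let $\beta$ be a posted call of level
  $r>1$, and let $\alpha$ be the call whose notice was taken in item~1
  for $\beta$. Then $\alpha$ has level $r-1$ and index $j$, and it is
  answered before $\beta$ is requested. It has no verdict, so its
  answer is the one in $W_j$. A later call with the target of $\alpha$
  belongs to the same thread as $\alpha$, and its level is congruent
  to $r-1$ modulo $3$. So this level is at least $r+2$. By
  Property~(*), such a call is requested after the answer of $\beta$.
  Hence $\alpha$ is a parent of $\beta$, and the first two claims
  follow by induction.

  By Property~(*), the call of level $\ell$ in one chain is answered
  before the call of level $\ell+2$ in the other is requested. So the
  chains are aligned.
\end{proof}

\begin{lemma}\label{lem:agreement}
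  All posted verdicts are equal.
\end{lemma}

\begin{proof}
  Consider two posted calls of the same level $r$, with indices $j,j'$
  and answers $(e,z),(e',z')$. Every index in use comes from the first
  phase, so $|j-j'|\le1$. By Lemmas~\ref{lem:gap}, \ref{lem:words}
  and~\ref{lem:chains}, the gaps of their chains satisfy
  $\delta_\ell=G_\ell(j')-G_\ell(j)\in\{-1,0,1\}$ for $\ell<r$. The
  chains are aligned, so (K1) gives $e'=e$ and
  $z'\equiv z+\delta_r\pmod 6$.

  If $e\ne e_r$, both verdicts are $0$. If $e=e_r$, then
  Lemma~\ref{lem:gap} also gives $\delta_r=G_r(j')-G_r(j)$, and so
  \[
    z'-G_r(j')\equiv z-G_r(j)\pmod 6 .
  \]
  Thus the two calls have the same verdict, or both have none.

  A call of level $r+1$ needs a notice of level $r$ without a verdict.
  So if a notice of level $r$ has a verdict, there is no notice of a
  higher level. Hence all verdicts occur at one level, and they are
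  equal.
\end{proof}

\begin{lemma}\label{lem:validity}
  As long as all threads that have moved have input $b$, every posted
  verdict is $b$.
\end{lemma}

\begin{proof}
  Consider a posted call of level $r$ with answer $(e,z)$, and its
  chain. If $b=0$, its index is $0$ and all digits of the chain are
  $0$. By (K2) we have $z=0=G_r(0)$, so the verdict is not $1$.

  If $b=1$, its index is $L-1$ and all digits of the chain are $5$.
  The first $r-1$ transitions are $e_1,\dots,e_{r-1}$, and
  $z_{r-1}+1\equiv N_{r-1}\pmod 6$. By (K3), the transition $e$ leaves
  the state reached by $e_1,\dots,e_{r-1}$, and its guard holds for
  $N_{r-1}$. So $e=e_r$. Again by (K3), $e$ does not enter $q_f$, so
  $r<t$. Hence the verdict is not $0$.
\end{proof}

We have shown termination, agreement and validity, which proves
Proposition~\ref{prop:halting}.

\medskip
\noindent\textbf{End of the proof of Theorem~\ref{thm:synthesis}.}
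Take a platform that does not solve consensus. By
Lemma~\ref{lem:Kregular}, $K_M$ is a safety specification computable
from $M$. By Lemma~\ref{lem:nonhalting} and
Proposition~\ref{prop:halting}, it has a correct program if and only
if $M$ does not halt. It has a finite-state one if $M$ runs forever
with a bounded register. So a decision procedure for either version of
the problem would separate these machines from the halting ones, which
is impossible. \qed

\section{Conclusion}

We have shown that consensus marks the border of decidability for two
forms of asynchronous distributed synthesis. For the control of
Zielonka automata, it is exactly what wait-free controllers need from
deterministic shared objects to make the problem decidable on all
architectures. For synthesis from specifications of external behavior,
the same holds on every platform. On the decidable side, LTL synthesis
for any number of threads stays within doubly exponential time, as for
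one thread, and a single CAS variable suffices for finite-state
solutions.

The results have three limits. Theorem~\ref{thm:control} is about
controllers that share objects, and it does not say on which
architectures control is decidable without them. Its negative half
uses determinism and wait-freedom, and we do not know whether it
extends to all platforms. Finally, both theorems assume registers that
all threads can access. It would be interesting to find the border for
platforms on which information can flow only in some directions.

\end{document}
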